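\documentclass[letterpaper,11pt,onecolumn,oneside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Distributed storage under attack with arbitrary storage and repair capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the capacity of distributed storage systems with functional repair against a causal adversary who observes $\ell$ nodes and controls $b$ of them. Earlier capacity results cover the two ends of the storage--bandwidth trade-off and a few special cases; here all parameters are arbitrary. For a limited-knowledge adversary, the upper bound of Pawar, El Rouayheb and Ramchandran is shown to be tight along the whole trade-off. For an omniscient adversary, the capacity is the smaller of two cut values. It exceeds the known bound for deterministic codes everywhere beyond the minimum-storage point, by a factor of three in one example. The codes adapt the guess-and-forward strategy of network error correction: each new node tests guesses about the location of the adversary and forwards its findings at negligible cost. The zero-error capacity, which remains open in general, is found in a new range of parameters.
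\end{abstract}

\section{Introduction}

A distributed storage system keeps a file on $n$ nodes so that a collector can recover it from any $k$ of them. A failed node is replaced by a newcomer, which downloads $\beta$ units from each of $d$ helpers and stores $\alpha$ units. Under functional repair, the newcomer need not reproduce the lost data. Writing
\[
g(u)=\min\{\alpha,\max(u,0)\beta\},\qquad \Phi(\kappa,\delta)=\sum_{i=0}^{\kappa-1}g(\delta-i),
\]
the largest file size is $\Phi(k,d)$, and it is achieved by letting each node mix what it receives~\cite{dimakis}. This mixing also makes the system fragile, since one dishonest helper can spoil every newcomer that it serves.

Pawar, El Rouayheb and Ramchandran~\cite{pawar} asked how much can be stored when an adversary observes $\ell$ nodes and controls $b$ of them. They proved the upper bound $\Phi(k-b,d-b)$ for a limited-knowledge adversary, who sees too few nodes to learn the file. For an omniscient adversary and deterministic codes they proved the upper bound $\Phi(k-2b,d-2b)$. They gave matching codes in the bandwidth-limited regime with $d=n-1$, and left the general case open. Exact-repair codes have since attained the first bound~\cite{bitar} and the second bound~\cite{rashmi,yebarg} at the minimum-storage and minimum-bandwidth ends of the trade-off. Exact repair, however, misses most points in between even when there is no adversary~\cite{shah,tian}. Other approaches assume that a corrupted node alters its data only once~\cite{silberstein}, or rely on a trusted verifier~\cite{dikaliotis}. Polytope codes~\cite{kosut,fan} attain the second bound at some interior points, when $b$ is small and a newcomer can download the whole file. To our knowledge, the capacity for general $\alpha$ and $\beta$ has not been found for either kind of adversary.

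In this work we find it for every $\ell$, for randomized codes with vanishing error probability and a causal adversary. We prove that, for $k>2b$,
\begin{equation}\label{main}
C(\ell)=\begin{cases}
\Phi(k-b,d-b) & \text{if } b\le\ell<k-b,\\
\min\{\Phi(k-b,d-b),\ \Phi(k-2b,d)\} & \text{if } k-b\le \ell\le\infty.
\end{cases}
\end{equation}
Since $k-b$ nodes suffice to recover the file, the first line covers every limited-knowledge adversary. The second includes an adversary who sees everything stored or sent anywhere in the system. If such an adversary may also move to new nodes as old ones fail, the capacity is $\Phi(k-2b,d-b)$. Our codes use no trusted party, no computational assumption, and no messages from a newcomer to its helpers.

Two conditions should be kept in mind. First, as in~\cite{dimakis,fan}, the number of repairs has an arbitrary finite bound. Second, causality means that the adversary cannot look into the future; such adversaries are studied for channels and networks in~\cite{langberg,nutman}. When $\ell=b<k-b$, our proof does not need this condition. Otherwise we do not determine, in general, the capacity against an adversary who reads a whole repair before contributing to it. In particular, for the zero-error problem we only add a new range in which the bound of~\cite{pawar} is tight.

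Our starting point is the work of Kim, Ho, Effros and Avestimehr~\cite{kim} on network error correction with unequal link capacities. Their upper bounds let the adversary spend part of its budget on erasures and the rest on confusing the sink. In their guess-and-forward strategy, an intermediate node uses redundant information to guess where the adversary is, and the sink tests the forwarded guess. The guesses are too short to affect the rate. A storage system is a network with unequal capacities $\alpha$ and $\beta$, and both ideas apply to it once two obstacles are overcome.

The first obstacle is that a newcomer has no redundant information to begin with. In a generic code its $d$ packets are typically independent, so any values look legitimate. We supply a negligible amount of redundancy that arrives only after the packets are fixed. The second obstacle is that a forwarded accusation may be false, and a dishonest node may tell different stories to different newcomers. We give every possible story its own generic coefficients. A dishonest packet that passes the checks is then still a useful packet.

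Several ingredients come from elsewhere. Short secret hashes are used against network errors in~\cite{jaggi}. The closest result to the first line of~\eqref{main} is~\cite{avn}, where the erasure bound is achieved if the source shares a secret with every node in advance. A newcomer has no such secret, so we deliver keys through the attacked system, indexing them by excluded sets as in~\cite{ito}. Comparing independently chosen samples is the private-coin equality test of~\cite{ambainis}. Nested reports go back to~\cite{pease}, and the use of accusations is related to dispute control~\cite{hirt,liang}.

Section II gives the model, and Section III proves the upper bounds. Section IV describes the linear code and the guess-and-forward framework, starting from an example. Section V applies the framework to each family of adversaries. Section VI lists open questions.

\section{Preliminaries}

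Fix integers $b\ge1$ and $2b<k\le d<n$, a lifetime $L\ge n+k$, and reals $\alpha,\beta>0$. Nodes are numbered in order of creation, and $[v]=\{1,\ldots,v\}$. Nodes $1,\ldots,n$ are the initial nodes. A \emph{schedule} consists of at most $L-n$ repairs followed by a collection. In a repair, one active node fails and a newcomer is served by $d$ of the $n-1$ survivors. In the collection, a collector downloads the contents of $k$ active nodes. Collectors do not affect the system, so it suffices to consider one.

\begin{definition}
A code of length $N$ and rate $R$ stores one of at least $2^{RN}$ files. The source places at most $\alpha N$ bits on each initial node. In a repair, each helper sends $\lfloor\beta N\rfloor$ bits, one in each of a sequence of common time slots, and the newcomer stores at most $\alpha N$ bits. A helper's bits depend on its contents and on the number of the newcomer, and helping does not change its contents. Each receiver knows which nodes are sending to it. The source and the nodes may toss private coins at any time.
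\end{definition}

\begin{definition}
An $(\ell,b)$ adversary, where $b\le\ell\le\infty$, knows the code, the schedule and the file. At any moment it may begin to observe a node, up to $\ell$ nodes in total. It may take permanent control of an observed node, up to $b$ nodes in total. It learns everything that an observed node has received, stored, sent or tossed so far, and it chooses all bits sent by controlled nodes. Its choice in a slot may depend on what it observes in that slot, but not on later slots or later coin tosses.

A \emph{mobile} adversary observes all nodes. It may control any number of nodes over time, provided that at most $b$ active nodes are controlled at once.
\end{definition}

A rate is achievable if, for every $\epsilon>0$, there are arbitrarily long codes of that rate whose error probability is at most $\epsilon$ for every file, schedule and adversary. We write $C(\ell)$ and $C_{\rm mob}$ for the suprema of achievable rates against the two kinds of adversary. We write $C_0$ for the supremum over deterministic zero-error codes against a mobile adversary. By~\cite{pawar},
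\begin{equation}\label{zeroub}
C_0\le\Phi(k-2b,d-2b).
\end{equation}

\section{Upper bounds}

Throughout this section the file $X$ is uniform. We first bound the information that reaches a chain of newcomers when some helpers are silent.

\begin{lemma}\label{chain}
Suppose that $j$ initial nodes send only zeros and no other node deviates. Let $S$ consist of $\kappa\le d-j$ successive newcomers, each of which is helped by these $j$ nodes and by all earlier members of $S$. Then the contents $Y$ of $S$ satisfy $I(X;Y)\le N\Phi(\kappa,d-j)$.
\end{lemma}
\begin{IEEEproof}
Write $Y=(Y_0,\ldots,Y_{\kappa-1})$. Then $Y_i$ is a function of $Y_0,\ldots,Y_{i-1}$, fresh coins, and the messages of $d-j-i$ other helpers. It also has at most $\alpha N$ bits. Hence $I(X;Y_i\mid Y_0,\ldots,Y_{i-1})\le Ng(d-j-i)$, and the chain rule gives the claim.
\end{IEEEproof}

Next we show that the collector must be able to decode without two groups of nodes, either of which might be lying.

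\begin{lemma}\label{confuse}
Fix a schedule and the adversary's behavior before the collection. Suppose that the contacted nodes are partitioned into $S,T_0,T_1,T_2$, of which only the nodes of $T_0$ are controlled. Suppose that, for each $t\in\{1,2\}$, the adversary's budget still allows it to observe $S$ and take control of $T_t$. If the error probability is at most $\epsilon<1/2$, then the contents $Y$ of $S$ satisfy
\[(1-2\epsilon)RN\le 1+I(X;Y).\]
If $T_1=T_2=\emptyset$, the adversary need not observe $S$.
\end{lemma}
\begin{IEEEproof}
Let $T_0$ send zeros to the collector. If $T_1=T_2=\emptyset$, the claim is Fano's inequality. Otherwise let $Z_t$ denote the contents of $T_t$. Let $(X',Z_1',Z_2')$ be a copy of $(X,Z_1,Z_2)$ that is conditionally independent of it given $Y$. The adversary can sample this copy after reading $Y$.

If $T_1$ presents $Z_1'$, the collector sees $(Y,Z_1',Z_2)$ and outputs $X$ with probability at least $1-\epsilon$. If instead $T_2$ presents $Z_2'$, the collector sees $(Y,Z_1,Z_2')$ and again outputs $X$ with probability at least $1-\epsilon$. Exchanging the two copies in the second statement shows that on input $(Y,Z_1',Z_2)$ it outputs $X'$ with probability at least $1-\epsilon$. Thus $\Pr(X\ne X')\le2\epsilon$. Since $X'$ is generated from $Y$ alone, Fano's inequality applies.
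\end{IEEEproof}

Following~\cite{kim}, we combine the two attacks by silencing $j$ nodes and using the other $b-j$ for confusion. Define
\[f(j)=\Phi(k-2b+j,\ d-j),\qquad 0\le j\le b.\]

\begin{theorem}\label{upper}
For every $\ell$ we have $C(\ell)\le f(b)$. If $\ell\ge k-b+j$, then $C(\ell)\le f(j)$. Moreover, $C_{\rm mob}\le\Phi(k-2b,d-b)$.
\end{theorem}
\begin{IEEEproof}
Case 1) An $(\ell,b)$ adversary.

Choose disjoint sets $T_0,T_1,T_2$ of initial nodes, of sizes $j$, $b-j$ and $b-j$. Let $\kappa=k-2b+j$ other initial nodes fail in turn. Repair them as in Lemma~\ref{chain}, with $T_0$ silent, and let $S$ be the set of newcomers. The collector contacts $S\cup T_0\cup T_1\cup T_2$, which has $k$ members. The attacks of Lemma~\ref{confuse} control $b$ nodes and observe $b+\kappa=k-b+j$ nodes. When $j=b$ they observe only $b$ nodes. The two lemmas give $(1-2\epsilon)R\le f(j)+1/N$.

Case 2) A mobile adversary.

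Apply Lemma~\ref{chain} with $b$ silent nodes and $\kappa=k-2b$. Then let the silent nodes fail and be replaced, so that no active node is controlled. The collector contacts $S$ and $2b$ other active nodes. Apply Lemma~\ref{confuse} with $T_0=\emptyset$ and $|T_1|=|T_2|=b$.
\end{IEEEproof}

The mixed attacks are never stronger than both pure ones. We need this fact for achievability.

\begin{lemma}\label{concave}
For $0\le j\le b$ we have $f(j)\ge\min\{f(0),f(b)\}$.
\end{lemma}
\begin{IEEEproof}
Put $u_j=d-k+2b-2j$. Then $f(j)=\sum_{u=u_j+1}^{d-j}g(u)$, so
\[f(j+1)-f(j)=g(u_j)+g(u_j-1)-g(d-j).\]
The increments $\gamma(u)=g(u)-g(u-1)$ are nonnegative, and nonincreasing for $u\ge1$. For $j\le b-2$ we have $1\le u_j\le d-j$, and therefore
\[f(j+2)-2f(j+1)+f(j)\le-\gamma(u_j)+\gamma(d-j)\le0.\]
Thus $f$ is concave and attains its minimum at an endpoint.
\end{IEEEproof}

As an example, take $k=d=5$, $\alpha=2$ and $\beta=b=1$. Then $f(1)=7$ and $f(0)=6$, while the bound~\eqref{zeroub} is $5$. We will see that $C(\ell)=7$ for $\ell\le3$ and $C(\ell)=6$ for $\ell\ge4$.

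\section{Coding strategies}

We may assume that $\alpha$ and $\beta$ are integers. Indeed, a code of length $N$ for $(\lfloor t\alpha\rfloor,\lfloor t\beta\rfloor)$ is a code of length $tN$ for $(\alpha,\beta)$, and all our rate expressions are continuous and homogeneous in $(\alpha,\beta)$.

\subsection{An example}

Let $n=4$, $k=d=3$, $\alpha=3$ and $\beta=b=1$. The bound~\eqref{zeroub} is $1$, but rate $3$ is achievable against an omniscient causal adversary. Here is the idea.

Each initial node stores the whole file. A newcomer that accepts all three of its packets also holds the whole file. A newcomer that catches a helper lying keeps the other two packets, and records an accusation against that helper.

Suppose that the collector contacts the liar $t$ and two honest nodes $u$ and $v$. It must not be misled by the wrong guess that $u$ is the liar. Under that guess it trusts $v$. If $v$ accuses $t$, the guess is refuted. If $v$ accuses nobody, then $v$ holds the whole file and exposes any false data from $t$. So an attack on a repair costs the system information, but pays for it with an accusation.

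A newcomer reasons in the same way, although it cannot download the full contents of its helpers. Once the packets are fixed, each helper sends a small random sample of its contents. At positions where the samples overlap, the newcomer can act as a collector.

\subsection{Labels and the linear code}

The file is a vector $X(z)\in\mathbb{F}_q[z]^B$ of polynomials of degree less than $m$. Every node carries a label that describes how its contents were formed. Fix $c\in\{b,2b\}$; we use $c=b$ except in Section V-C.

\begin{definition}
The only label of an initial node $v$ is $v$ itself, and it has no accusations. A label of a node $v>n$ is a triple $\lambda=(v,P,A)$. Here $P$ is a set of labels of distinct earlier nodes, $A$ is a set of further earlier nodes, $|P|+|A|=d$ and $|A|\le c$. The members of $P$ are the \emph{parents} of $\lambda$, and the members of $A$ are its \emph{accusations}.
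\end{definition}

A label need not agree with the actual schedule or with any other label. There are finitely many labels, and their number does not depend on $m$ or $q$.

The code is specified by three families of matrices over $\mathbb{F}_q$:
\begin{itemize}
\item an $\alpha\times B$ matrix $G_\lambda$ for each initial label $\lambda$;
\item a $\beta\times\alpha$ matrix $M_{\mu,v}$ for each label $\mu$ and each later node $v>n$;
\item an $\alpha\times\beta$ matrix $J_{\mu,\lambda}$ for each label $\lambda$ and each parent $\mu$ of $\lambda$.
\end{itemize}
For $\lambda=(v,P,A)$ we define recursively
\begin{equation}\label{recursion}
G_\lambda=\sum_{\mu\in P}J_{\mu,\lambda}M_{\mu,v}G_\mu .
\end{equation}
A node with label $\lambda$ is meant to store $\lambda$ and $G_\lambda X$. The rank of a family of matrices means the rank of the matrix obtained by stacking them.

\begin{lemma}\label{rank}
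For every sufficiently large $q$, the matrices can be chosen so that each of the following families has rank $B$. In each family the labels belong to distinct nodes.
\begin{enumerate}
\item[(a)] The matrices $G_\lambda$ of any $\kappa$ labels, if $B\le\Phi(\kappa,d-c)$.
\item[(b)] The matrices $G_\lambda$ of any $k-2b+j$ labels with at most $j$ accusations each, if $0\le j\le b$, $c=b$ and $B\le\min\{f(0),f(b)\}$.
\item[(c)] The matrices $M_{\mu,v}G_\mu$ of any $h$ labels $\mu$ of nodes before $v$, if $c=2b$, $\alpha\ge\beta$ and $B\le\min\{\Phi(k-2b,d-2b),h\beta\}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proof is given in the appendix.
\end{IEEEproof}

Part (b) restricts only the accusations of the labels in the family. Their ancestors may be arbitrary, and may have been invented by the adversary.

We let $m\to\infty$, with $q$ a power of two between $m^2$ and $2m^2$. In all our schemes a node stores $\alpha m+o(m)$ symbols and a helper sends $\beta m+o(m)$ symbols. The file has $Bm$ symbols, so the rate tends to $B$.

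\subsection{Guess-and-forward}

An \emph{operation} is a repair or the collection. Let $v$ be the number of its receiver, with $v=L+1$ for the collector. Let $D$ be the set of contacted nodes, so that $|D|\ge k$.

Step 1) Each $t\in D$ sends its label $\mu_t$ and a packet $y_t$. The packet should equal $H_tX$, where $H_t=M_{\mu_t,v}G_{\mu_t}$ in a repair and $H_t=G_{\mu_t}$ in the collection. A malformed label is replaced by a fixed label of node $t$. We call the packet \emph{wrong} if $e_t=y_t-H_tX$ is nonzero. This step occupies a fixed number of slots.

Step 2) The nodes of $D$ send check data, to be specified in Section V.

Step 3) A \emph{guess} is a set $F\subseteq[v-1]$ with $|F|\le b$. The receiver applies a test to every guess. It lets $A$ be the set of nodes of $D$ that belong to all passing guesses, and takes $A=\emptyset$ if none passes. Thus $|A|\le b$.

Step 4) A newcomer takes the label $\lambda=(v,\{\mu_t:t\in D\setminus A\},A)$ and stores it together with $\sum_{t\in D\setminus A}J_{\mu_t,\lambda}y_t$. Its accusations are forwarded whenever it sends its label. The collector solves the equations $y_t=H_tX$, $t\in D\setminus A$.

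Let $F^*$ be the set of nodes in $[v-1]$ that are controlled by the end of the operation. For a mobile adversary, let $F^*$ be the set of such nodes in $D$. In both cases $F^*$ is a guess. We call an operation \emph{clean} if its receiver is controlled, or if both of the following hold:
\begin{enumerate}
\item[(P1)] the guess $F^*$ passes;
\item[(P2)] every passing guess contains every node that sent a wrong packet.
\end{enumerate}

\begin{lemma}\label{clean}
Suppose that $B\le f(b)$ and that all operations so far are clean. Then every uncontrolled node stores $G_\lambda X$ for its label $\lambda$, and accuses only controlled nodes. If the collection has taken place, its output is $X$.
\end{lemma}
\begin{IEEEproof}
The claim holds for initial nodes. For an uncontrolled receiver, (P1) gives $A\subseteq F^*$, and (P2) shows that no packet from $D\setminus A$ is wrong. A newcomer therefore stores $G_\lambda X$, by~\eqref{recursion}. The collector has correct packets from at least $k-b$ nodes, and these determine $X$ by Lemma~\ref{rank}(a).
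\end{IEEEproof}

\section{Guess-and-forward against some families of adversaries}

It remains to design tests that make all operations clean with high probability. We use secret keys when the adversary sees few nodes, and late random samples when it may see all of them. We then treat deterministic codes.

\subsection{Limited-knowledge adversary}

Let $\ell<k-b$ and $B=f(b)$. For each receiver $v\in\{n+1,\ldots,L+1\}$ and each $U\subseteq[v-1]$ with $|U|<k$, the source draws an independent uniform point $\rho_{U,v}\in\mathbb{F}_q$. It forms the key
\[K_{U,v}=(\rho_{U,v},\,X(\rho_{U,v})).\]
All keys together occupy $O(1)$ symbols.

The key $K_{U,v}$ travels only through nodes outside $U$. The source gives it to every initial node outside $U$. In Step 2 of the repair of a node $u\le v$ with $u\notin U$, every helper outside $U$ sends its copy. Node $u$ takes the copy from the lowest-numbered such helper, which exists because $|U|<k\le d$. If $u<v$, it stores this copy and makes no other use of it. The collector obtains its own keys in the same way from the contents that it downloads.

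The receiver $v$ passes a guess $F$ if, for every $U\supseteq F$ with $U\subseteq[v-1]$ and $|U|<k$, its copy $(\rho,\xi)$ of $K_{U,v}$ satisfies
\begin{equation}\label{keytest}
y_t(\rho)=H_t\xi\qquad\text{for all }t\in D\setminus F.
\end{equation}

\begin{lemma}\label{keys}
With probability at least $1-L2^Ldm/q$, all operations are clean.
\end{lemma}
\begin{IEEEproof}
Step 1) We bound the probability of an accidental root.

Fix $v$ and $U$. Let $\tau$ be the end of Step 1 in the repair of $v$, or the end of the download if $v$ is the collector. Let $E_{U,v}$ be the event that no node of $[v-1]\setminus U$ is observed by time $\tau$, and that some nonzero $e_t$ in this operation vanishes at $\rho_{U,v}$.

Fix all randomness except $\rho_{U,v}$. Until time $\tau$, and as long as none of them is observed, the nodes of $[v-1]\setminus U$ are the only nodes that see $K_{U,v}$, and they merely copy it. So if none of them is observed by time $\tau$ for one value of $\rho_{U,v}$, the same is true for every value. The polynomials $e_t$ are then also the same for every value. Each nonzero $e_t$ has fewer than $m$ roots, so $\Pr(E_{U,v})\le dm/q$. There are at most $L2^L$ pairs $(U,v)$. Assume from now on that none of these events occurs.

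Step 2) We show by induction that each operation is clean.

Consider an uncontrolled receiver $v$. If $U\supseteq F^*$, then no node of $[v-1]\setminus U$ has been controlled, so every copy of $K_{U,v}$ that was passed on by these nodes is correct. By Lemma~\ref{clean}, the packets from $D\setminus F^*$ are also correct. This proves (P1).

Now let $F$ be a passing guess. Let $O\supseteq F^*$ be the set of nodes in $[v-1]$ that are observed by the end of the operation, and put $U=O\cup F$. Then $|U|\le\ell+b<k$, and the receiver's copy of $K_{U,v}$ is correct. By~\eqref{keytest}, $e_t(\rho_{U,v})=0$ for every $t\in D\setminus F$. Since $E_{U,v}$ does not occur, all these $e_t$ are zero. This proves (P2).
\end{IEEEproof}

\begin{theorem}\label{limited}
If $b\le\ell<k-b$, then $C(\ell)=\Phi(k-b,d-b)$.
\end{theorem}
\begin{IEEEproof}
Since $m/q\to0$, Lemmas~\ref{clean} and~\ref{keys} give achievability. The converse is in Theorem~\ref{upper}.
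\end{IEEEproof}

The order of Steps 1 and 2 matters here only if the adversary watches a newcomer that it does not control while that newcomer is being repaired. When $\ell=b$ we may regard every observed node as controlled. In that case Theorem~\ref{limited} holds even if the adversary reads all the messages of a repair that are visible to it before it sends anything.

\subsection{Omniscient adversary}

When $\ell\ge k-b$ we use no keys, and allow the adversary to observe every node. Let $B=\min\{f(0),f(b)\}$. For a large even integer $w$, put $\sigma=w^{d+1}$ and $m=\sigma w/2$. Fix a set $\Omega\subseteq\mathbb{F}_q$ of $2m$ points, divided into $\sigma$ blocks of $w$ points.

In Step 2 of a repair, each helper $t$ draws one uniform point from each block. It tosses these coins independently, and only after Step 1 has ended. For each drawn point $\omega$ it reports $\omega$ and the value $G_{\mu_t}X(\omega)$ of its contents. This takes $\sigma(\alpha+1)=o(m)$ symbols. In the collection, we regard each node $t$ as reporting $y_t(\omega)$ at every $\omega\in\Omega$.

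A guess $F$ passes if it meets two conditions.
\begin{enumerate}
\item[(T1)] For each $t\in D\setminus F$, all accusations of $\mu_t$ lie in $F$.
\item[(T2)] For each $\omega\in\Omega$ there is an $x\in\mathbb{F}_q^B$ such that $y_t(\omega)=H_tx$ for all $t\in D\setminus F$, and every value reported at $\omega$ by a node $t\in D\setminus F$ equals $G_{\mu_t}x$.
\end{enumerate}
A liar may choose its samples so as to avoid its own errors. The proof below therefore relies only on the samples of honest helpers.

\begin{lemma}\label{samples}
With probability at least $1-Lde^{-w/2}$, all operations are clean.
\end{lemma}
\begin{IEEEproof}
Step 1) We show that the samples meet every error.

In a repair, imagine that all $d$ helpers draw their points, although controlled helpers may ignore them. By causality, the polynomials $e_t$ are fixed before these draws. A nonzero $e_t$ has fewer than $m$ roots, so at least $\sigma/2$ blocks contain a point at which it does not vanish. In each such block, all $d$ helpers draw that point with probability $w^{-d}$. This fails in all these blocks with probability at most $(1-w^{-d})^{\sigma/2}\le e^{-w/2}$.

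Hence, except with probability $Lde^{-w/2}$, every operation has the following property:
\begin{quote}
$(*)$ For each wrong packet $y_t$, there is a point $\omega$ with $e_t(\omega)\ne0$ that is reported by every node of $D\setminus F^*$.
\end{quote}
For the collection, $(*)$ always holds because $|\Omega|\ge m$.

Step 2) Assuming $(*)$, we show by induction that each operation is clean.

Consider an uncontrolled receiver. By Lemma~\ref{clean}, the guess $F^*$ satisfies (T1), and it satisfies (T2) with $x=X(\omega)$. This proves (P1).

Let $F$ be any passing guess. Put $j=|F\cap F^*|$ and $S=D\setminus(F\cup F^*)$. Then
\[|S|\ge k-|F\cup F^*|\ge k-2b+j.\]
The nodes of $S$ are uncontrolled, so their accusations lie in $F^*$. By (T1) these accusations also lie in $F$. Each node of $S$ thus has at most $j$ accusations, and Lemma~\ref{rank}(b) shows that the matrices $G_{\mu_u}$, $u\in S$, have rank $B$.

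Suppose that some $t\in D\setminus F$ sent a wrong packet, and take $\omega$ as in $(*)$. All nodes of $S$ report correct values at $\omega$, so the vector $x$ in (T2) must be $X(\omega)$. But then $y_t(\omega)=H_tX(\omega)$, which contradicts $e_t(\omega)\ne0$. This proves (P2).
\end{IEEEproof}

\begin{theorem}\label{omniscient}
If $k-b\le\ell\le\infty$, then $C(\ell)=\min\{\Phi(k-b,d-b),\Phi(k-2b,d)\}$.
\end{theorem}
\begin{IEEEproof}
Achievability follows from Lemmas~\ref{clean} and~\ref{samples} as $w\to\infty$. The converse is Theorem~\ref{upper} with $j=b$ and $j=0$.
\end{IEEEproof}

Comparing terms shows that $f(b)$ always exceeds the bound~\eqref{zeroub}, and that $f(0)$ exceeds it exactly when $\alpha>(d-k+1)\beta$. So private coins strictly increase the capacity everywhere beyond the minimum-storage point. This does not conflict with~\cite{pawar}, whose attack requires advance knowledge of everything that the honest helpers will send.

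Against a mobile adversary, old accusations no longer restrict the set of possible liars. The same scheme works at a lower rate without them.

\begin{theorem}\label{mobile}
$C_{\rm mob}=\Phi(k-2b,d-b)$.
\end{theorem}
\begin{IEEEproof}
Take $B=\Phi(k-2b,d-b)\le f(b)$ and omit condition (T1). In the proof of Lemma~\ref{samples}, the set $S$ has at least $k-2b$ members, so its matrices have rank $B$ by Lemma~\ref{rank}(a). The rest of that proof is unchanged. The converse is in Theorem~\ref{upper}.
\end{IEEEproof}

\subsection{Zero error probability}

Without coins, a newcomer may be unable to identify the liars. It suffices, however, to narrow the file down to two candidates and keep the packets on which they agree. Discarding doubtful packets is also the approach of~\cite{kosut,fan}, where the number discarded grows quadratically with $b$. Here it is at most $2b$, at the price of a stronger condition on the file size.

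\begin{theorem}\label{zero}
Let $\alpha\ge\beta$ and $h=\lceil 2d/3\rceil-b$. Then
\[C_0\ge\min\{\Phi(k-2b,d-2b),\ h\beta\}.\]
In particular, $C_0=\Phi(k-2b,d-2b)$ whenever this value is at most $h\beta$.
\end{theorem}
\begin{IEEEproof}
Let $B$ be the stated minimum, take $c=2b$, and omit Step 2. A newcomer calls a file $X'$ a \emph{candidate} if $y_t=H_tX'$ for at least $d-b$ helpers $t$. By induction over the repairs, uncontrolled helpers send correct packets, so $X$ is a candidate.

By Lemma~\ref{rank}(c), two distinct candidates both agree with at most $h-1$ packets. Suppose that there are three candidates, which agree with the sets of packets $D_1,D_2,D_3\subseteq D$. Then
\[3(h-1)\ge\sum_{i<i'}|D_i\cap D_{i'}|\ge\sum_i|D_i|-d\ge 2d-3b,\]
which contradicts the choice of $h$. So there are at most two candidates.

The newcomer lets $A$ be the set of helpers whose packets disagree with some candidate. Then $|A|\le2b$ and all remaining packets are correct. Step 4 therefore stores $G_\lambda X$, which completes the induction.

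The collector outputs a file that agrees with at least $k-b$ of its packets. The true file does so. Any two such files agree with $k-2b$ common packets, and are equal by Lemma~\ref{rank}(a). The last assertion follows from~\eqref{zeroub}.
\end{IEEEproof}

Put $k'=k-2b$ and $d'=d-2b$. Then $\Phi(k',d')\le k'd'\beta$ and $h\ge b/3$. Hence, for fixed $k'$ and $d'$, the bound~\eqref{zeroub} is tight for all $\alpha\ge\beta$ once $b\ge3k'd'$.

\section{Conclusion}

We have determined the capacity of distributed storage with functional repair against causal adversaries, for all storage and repair capacities and all numbers of observed and controlled nodes. The number of observed nodes matters only through the threshold $k-b$. Below it, adversarial nodes cost no more than silent ones. At or above it, the adversary's best strategy is either to silence all of its nodes or to save all of them for deceiving the collector. Forwarded accusations ensure that nothing in between does more harm.

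Several questions remain. The zero-error capacity is still unknown for most interior points of the trade-off. So is the capacity when $\ell>b$ and the adversary can read a whole repair in advance. Our block lengths grow very quickly with the lifetime $L$, because labels record entire histories. It would be useful to find codes with short labels and efficient tests.

\appendix

\emph{Proof of Lemma~\ref{rank}}:

Step 1) We reduce the rank conditions to cut conditions.

Form an acyclic network with a source $s$. For each label $\lambda$, include a \emph{storage edge} $\lambda_{\rm in}\to\lambda_{\rm out}$ of capacity $\alpha$. For each label $\mu$ and each later node $v>n$, include a \emph{packet edge} $\mu_{\rm out}\to p_{\mu,v}$ of capacity $\beta$. Add edges of infinite capacity from $s$ to $\lambda_{\rm in}$ for each initial label $\lambda$. Also add edges of infinite capacity from $p_{\mu,v}$ to $\lambda_{\rm in}$ whenever $\lambda$ is a label of $v$ with parent $\mu$. The \emph{targets} of a family are its vertices $\lambda_{\rm out}$ in parts (a) and (b), and its vertices $p_{\mu,v}$ in part (c).

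We use the algebraic argument of~\cite{koetter}. Suppose that every cut between $s$ and the targets has capacity at least $B$. Then there are $B$ unit paths from $s$ to the targets that respect the capacities. Routing one coordinate of the file along each path assigns zeros and ones to the matrices so that the family has rank $B$. Some $B\times B$ minor of the family is therefore a nonzero polynomial in the matrix entries. There are finitely many families, and the degrees of these minors are bounded independently of $q$. For large $q$, their product is nonzero at some assignment. It remains to bound the cuts.

Step 2) We bound an arbitrary finite cut.

Call a label $\lambda$ \emph{inner} if $\lambda_{\rm out}$ is on the target side. Let $v_0<\cdots<v_{r-1}$ be the nodes that have an inner label. Choose one inner label $\lambda_i$ of each $v_i$, taking the label in the family whenever it is inner. Let $a_i\le c$ be the number of accusations of $\lambda_i$.

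If $(\lambda_i)_{\rm in}$ is on the source side, as it must be for an initial label, then the storage edge of $\lambda_i$ is cut. Otherwise $p_{\mu,v_i}$ is on the target side for each of the $d-a_i$ parents $\mu$ of $\lambda_i$. These parents belong to distinct earlier nodes, so at most $i$ of them are inner. The packet edges of the other parents are cut. In either case $v_i$ accounts for capacity at least $g(d-a_i-i)$, and different nodes account for different edges. The cut thus has capacity at least
\begin{equation}\label{cut}
\sum_{i=0}^{r-1}g(d-a_i-i).
\end{equation}

Step 3) We treat the three kinds of family.

Case (a). Here $r\ge\kappa$, and the first $\kappa$ terms of~\eqref{cut} sum to at least $\Phi(\kappa,d-c)\ge B$.

Case (b). If $r\ge k-b$, the first $k-b$ terms sum to at least $f(b)\ge B$. So let $r<k-b$. Mark the $k-2b+j$ positions that belong to the family. Replace $a_i$ by $j$ at marked positions and by $b$ at the others. This does not increase~\eqref{cut}.

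Suppose that some position is unmarked. Let $p$ be the last one, and let $t=r-1-p$ be the number of positions after it. Delete position $p$ and move the later positions down by one. The sum loses the term $g(d-b-p)$, and it gains
\[\sum_{i=p+1}^{r-1}\bigl[g(d-j-i+1)-g(d-j-i)\bigr]=g(d-j-p)-g(d-j-p-t)\le g(t).\]
Since $r<k-b\le d-b$, we have $t\le d-b-p$, so the sum does not increase. After all unmarked positions have been deleted in this way, the sum equals $f(j)$. By Lemma~\ref{concave}, $f(j)\ge B$.

Case (c). Suppose that $i$ of the $h$ labels are inner. The packet edges from the other $h-i$ labels toward $v$ are cut, and contribute $(h-i)\beta$. The first $i$ terms of~\eqref{cut} come from nodes before $v$, so they count different edges. If $i\ge k-2b$, these terms sum to at least $\Phi(k-2b,d-2b)\ge B$. Otherwise each of them is at least $\beta$, because $\alpha\ge\beta$ and $i<d-2b$. The cut then has capacity at least $h\beta\ge B$. \hfill$\blacksquare$

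\end{document}
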